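\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,enumerate}
\usepackage[colorlinks,breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\jc}{jc}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
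\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gam}{\mathsf{\Gamma}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[The divisor of Selberg zeta functions with non-unitary twists]{The divisor of Selberg zeta functions with twists having non-expanding cusp monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Selberg zeta function $Z_{\Gamma,\chi}$ is meromorphic on $\C$, of order at most $2$, for every geometrically finite Fuchsian group $\Gamma$ and every finite-dimensional representation $\chi$ with non-expanding cusp monodromy. For non-elementary $\Gamma$ we continue the resolvent of the twisted Laplacian, show that its resonance counting function grows quadratically, and express the entire divisor of $Z_{\Gamma,\chi}$ by resonances and explicit topological and monodromy data. The formula has a funnel term and a cusp term that are absent for unitary twists. For cofinite $\Gamma$ we also obtain a functional equation.
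\end{abstract}
\maketitle

\section{Introduction}

Consider a geometrically finite Fuchsian group $\Gamma$, the orbisurface $X=\Gamma\backslash\h$, and a representation $\chi\colon\Gamma\to\GL(V)$ on a finite-dimensional complex vector space $V\neq0$. The associated Selberg zeta function is
\begin{equation}\label{szf}
 Z(s)=Z_{\Gamma,\chi}(s)=\prod_{[g]}\prod_{k=0}^\infty\det\big(1-\chi(g)e^{-(s+k)\ell(g)}\big),
\end{equation}
where $[g]$ runs through the primitive hyperbolic conjugacy classes and $\ell(g)$ is the translation length. One says that $\chi$ has \emph{non-expanding cusp monodromy} if the spectrum of $\chi(p)$ lies on the unit circle for all parabolic $p\in\Gamma$. Fedosova and Pohl \cite{FP} identified this as the condition for \eqref{szf} to converge on a half-plane. Their main theorem \cite[Theorem~D]{FP} continues $Z$ meromorphically to $\C$, provided that $\Gamma$ admits a \emph{strict transfer operator approach}. They left open the spectral and topological meaning of the zeros.

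The subsequent results closest to ours are the following.
\begin{itemize}
\item Pohl and Wabnitz \cite{PW,Wab} constructed strict transfer operator approaches for a large class of non-cocompact groups.
\item For cocompact $\Gamma$, Frahm--Spilioti \cite{FS} and B\'enard--Frahm--Spilioti \cite{BFS} obtained the continuation and functional equation from non-unitary trace formulas in the style of M\"uller \cite{Mue}.
\item For \emph{unitary} $\chi$ and infinite area, Doll and Pohl \cite{DP} factorized $Z$ over the resonances, using \cite{DFP} and extending the theorem of Borthwick, Judge and Perry \cite{BJP}. The unitary case of finite area is classical \cite{Fis}.
\end{itemize}
The survey \cite[Section~4]{Pohl} records the expectation that the factorization in \cite{DP} has a generalization to non-expanding cusp monodromy. In this article we establish such a generalization. Our first result removes the hypothesis on $\Gamma$ from the continuation theorem and adds a growth bound.

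\begin{mainthm}\label{thmA}
For every geometrically finite Fuchsian group $\Gamma$ and every finite-dimensional representation $\chi$ with non-expanding cusp monodromy, $Z_{\Gamma,\chi}$ extends to a meromorphic function on $\C$ of order at most $2$.
\end{mainthm}

If $\Gamma$ is elementary, then at most two classes $[g]$ occur in \eqref{szf} and Theorem~\ref{thmA} is immediate. \emph{From now on $\Gamma$ is non-elementary and $\chi$ has non-expanding cusp monodromy.}

A \emph{section} is a function $f\colon\h\to V$ with $f(gz)=\chi(g)f(z)$ for $g\in\Gamma$. The positive hyperbolic Laplacian $\Delta$ acts componentwise on sections; in general it is not self-adjoint. Let $k_s(z,z')$ be the Green function of $\Delta+s(s-1)$ on $\h$. For $\Rea s$ large and sections $f$ with compact support in $X$, the twisted resolvent is
\begin{equation}\label{res}
 R(s)f(z)=\int_\h k_s(z,z')f(z')\,dz',
\end{equation}
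where $dz'$ is the hyperbolic area element.

\begin{mainthm}\label{thmB}
The resolvent $R(s)\colon L^2_c\to H^1_\loc$ extends meromorphically to $\C$. Its poles $\rho$, the resonances, have finite multiplicities $m(\rho)$, and
\[
 \sum_{|\rho|\le L}m(\rho)\asymp L^2\qquad\text{as $L\to\infty$.}
\]
\end{mainthm}

Here $m(\rho)$ is the degree of the pole (Section~\ref{sec:families}). For $\rho\ne\frac12$ this is the rank of the residue, as usual (Remark~\ref{rem:rank}). For untwisted surfaces of infinite area the two-sided bound is due to Guillop\'e and Zworski \cite{GZ}. For unitary twists, the continuation and the upper bound are in \cite{DFP}.

The remainder of the divisor of $Z$ is described by three sets of integers.
\begin{itemize}
\item Let $e_0$ be the Euler characteristic of $X$ with its cone points removed, $\Gamma_x$ the stabilizer of a lift of the cone point $x$, and $\Sym^{2l}$ the irreducible representation of $\PSL_2(\R)$ of dimension $2l+1$. For $l\in\N_0$ put
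\[
 \tau_l\coloneqq-(2l+1)\,e_0\dim V-\sum_{x}\dim\big(V\otimes\Sym^{2l}\big)^{\Gamma_x}.
\]
\item For each end $E$ of $X$ let $g_E\in\Gamma$ generate its fundamental group. For $k\in\N$ put
\[
 \varphi_k\coloneqq\sum_{E\text{ funnel}}\ \sum_{\beta\in\frac12+\Z,\ |\beta|<k}\dim\ker\big(\chi(g_E)-e^{\beta\ell(g_E)}\big).
\]
\item Let $\jc$ be the multiset of the sizes of the Jordan blocks of $\chi(g_E)$ with eigenvalue $1$, where $E$ runs through the cusps.
\end{itemize}
We write $\Gam$ for the gamma function and set $\mc E(s,0)\coloneqq s$ and $\mc E(s,\rho)\coloneqq(1-\frac s\rho)\exp(\frac s\rho+\frac{s^2}{2\rho^2})$ for $\rho\neq0$.

\begin{mainthm}\label{thmC}
There is a polynomial $q$ of degree at most $2$ such that
\begin{align*}
 Z_{\Gamma,\chi}(s)=e^{q(s)}&\prod_{\rho}\mc E(s,\rho)^{m(\rho)}\ \prod_{l=0}^\infty\mc E(s,-l)^{\tau_l}\\
 \times&\prod_{k=1}^\infty\mc E\big(s,\tfrac12-k\big)^{\varphi_k}\ \prod_{d\in\jc}\prod_{i=0}^{d-1}\Gam\Big(s-\frac12-\Big\lfloor\frac i2\Big\rfloor\Big).
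\end{align*}
\end{mainthm}

In particular, $\ord_\rho Z=m(\rho)$ for $\rho\notin(-\N_0)\cup(\frac12+\Z)$. A pole at $\frac12+j$, $j\in\Z$, has order at most $\sum_{d\in\jc}\min\{d,\max\{d-2j,0\}\}$. The only other possible poles are the finitely many $-l$ with $\tau_l<0$.

For unitary $\chi$ all $\varphi_k$ vanish and all $d$ equal $1$, so the formula takes the shape known from \cite{BJP,DP}. That shape is incorrect in general, as both new terms do occur (Section~\ref{sec:ex}). The numbers $\varphi_k$ are twisted analogues of the dimensions of the kernels of conformal Laplacians in Guillarmou's comparison of resonances and scattering poles \cite{Gui}.

We use neither transfer operators nor a spectral decomposition. Instead, we replace the funnels, and the constant terms in the cusps, by their explicit Dirichlet-to-Neumann maps. This produces a meromorphic Fredholm family $A(s)$ whose inverse has the same poles as $R(s)$ (Section~\ref{sec:res}). Up to explicit factors, $Z$ is a regularized determinant of $A(s)$ (Section~\ref{sec:zeta}). The divisor then results from a computation with single Jordan blocks (Section~\ref{sec:div}). As a further consequence we derive the functional equation for cofinite groups (Section~\ref{sec:fe}).

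Several ingredients are borrowed. Removing constant terms is the device of Lax--Phillips \cite{LP} and Colin de Verdi\`ere \cite{CdV}. The comparison with Dirichlet funnels follows \cite{GZ,BJP}. Our determinant identity is a gluing formula in the spirit of \cite{BFK}; see \cite{GG,LS} for Dirichlet-to-Neumann maps on hyperbolic surfaces. The fibre norms are modelled on the admissible norms in \cite{EKMZ}, and Fourier expansions with Jordan blocks were studied in \cite{FPR}.

\section{Preliminaries}

\subsection{Hyperbolic orbisurfaces and their ends}
The orbisurface $X$ is the union of finitely many disjoint ends and a compact orbisurface $Y$ with smooth, possibly empty, boundary and with all cone points in its interior. Each end $E$ is the part $r\ge0$ of the cylinder $X_E\coloneqq\langle g_E\rangle\backslash\h$, where $(r,t)\in\R^2$ are coordinates on $\h$ in which the metric is $dr^2+w(r)^2dt^2$ and $g_E(r,t)=(r,t+\ell_E)$. For a funnel, $w(r)=\cosh r$ and $\ell_E=\ell(g_E)$. For a cusp, we conjugate $g_E$ to $z\mapsto z+1$ and put $z=2t+2ie^r$, so that $w(r)=e^{-r}$ and $\ell_E=\frac12$. A slightly larger part $r>-\eps$ of $X_E$ still embeds in $X$.

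The convex core $X_0$ consists of $Y$ and the cusps. Put $\kappa\coloneqq\dim V\cdot\operatorname{area}(X_0)/2\pi>0$. The Gauss--Bonnet formula $\operatorname{area}(X_0)/2\pi=-e_0-\sum_x|\Gamma_x|^{-1}$ gives
\begin{equation}\label{tau}
 \tau_l=(2l+1)\kappa+\eta_l,\qquad \eta_l\coloneqq-\sum_x\frac1{|\Gamma_x|}\sum_{1\ne g\in\Gamma_x}\tr\chi(g)\,\tr\Sym^{2l}(g).
\end{equation}
A rotation by $2\theta$ has trace $\sin((2l+1)\theta)/\sin\theta$ in $\Sym^{2l}$. Hence $(\eta_l)$ is periodic with mean zero.

\subsection{Modes and channels}
For each end $E$ we decompose $V$ into Jordan blocks of $\chi(g_E)$ and write $\chi(g_E)=e^{\ell_EB}$, where on each block $B=\beta_0+N$ with $\beta_0\in\C$ and $N$ nilpotent. In a cusp, $\beta_0\in i\R$ by hypothesis. Each block has a basis $v_1,\dots,v_d$ with $Nv_1=0$ and $Nv_i=v_{i-1}$. When working on $E$, we use the inner product on $V$ for which these vectors together are orthonormal.

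A \emph{mode} $\alpha$ consists of an end $E$, a block $V_\alpha$, and a number $\beta=\beta_\alpha\in\beta_0+2\pi i\ell_E^{-1}\Z$. Note that $\Rea\beta_\alpha$ is bounded. For a section $u$, the function $e^{-tB}u$ is periodic in $t$, so that on $E$
\[
 u(r,t)=\ell_E^{-1/2}\sum_\alpha e^{t(\beta_\alpha+N)}u_\alpha(r),\qquad u_\alpha(r)\in V_\alpha.
\]
On the coefficients, $\Delta$ acts by $\Delta_\alpha=-w^{-1}\partial_rw\partial_r-w^{-2}(\beta+N)^2$.

A \emph{channel} is a mode of a funnel, or a mode of a cusp with $\beta=0$. Thus there are finitely many cusp channels, and their dimensions are the elements of $\jc$. We set $n\coloneqq\sum_{d\in\jc}d$.

\subsection{Meromorphic operator families}\label{sec:families}
If an operator family $F$ has principal part $\sum_{j\ge1}F_j(s-s_0)^{-j}$ at $s_0$, its \emph{degree} $\deg_{s_0}F$ is the rank of the block Hankel operator $(F_{i+j-1})_{i,j\ge1}$. Equivalently, it is the dimension of the space of principal parts of $F(s)v(s)$, where $v$ runs through the vector-valued polynomials. Composition with holomorphic families does not increase the degree. Composition on the left with a fixed injective operator, or on the right with a fixed operator of dense range, preserves it. We define $m(\rho)\coloneqq\deg_\rho R$.

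We use the following theorem of Gohberg and Sigal \cite{GS}; see also \cite[Appendix~C]{DZ}. Let $A$ be a meromorphic family on $\C$ of bounded operators on a Hilbert space. Suppose that at each point the singular Laurent coefficients have finite rank and the constant coefficient is Fredholm, and that $A$ is invertible somewhere. Then $A^{-1}$ has the same properties, and
\begin{equation}\label{GS}
 \Tr\Res_{s_0}A^{-1}A'=\deg_{s_0}A^{-1}-\deg_{s_0}A.
\end{equation}
More precisely, up to invertible holomorphic factors, $A$ is near $s_0$ the direct sum of an identity operator and finitely many scalars $(s-s_0)^{k_j}$, and both sides of \eqref{GS} equal $\sum_jk_j$.

\subsection{Further notations}
We put $\langle s\rangle=1+|s|$ and $\psi=\Gam'/\Gam$, and let $\mathbf F(a,b;c;x)={}_2F_1(a,b;c;x)/\Gam(c)$. The singular values of a compact operator $T$ are $\mu_j(T)$, and $\|T\|_1$, $\|T\|_2$ are its trace and Hilbert--Schmidt norms. Implied constants may depend on $\Gamma$, $\chi$ and on choices that are fixed once and for all.

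\section{Meromorphic continuation of twisted resolvents}\label{sec:res}

In this section we construct the family $A(s)$ and use it to continue $R(s)$.

\subsection{Adapted norms}
Let $W=0$ for a funnel, and define $W$ by $Wv_i=iv_i$ ($i=1,\dots,d$) on each block of a cusp. In the latter case $e^{rW}Ne^{-rW}=e^{-r}N$. Over the cylinder $X_E$ we use the equivariant norms
\[
 |v|_z\coloneqq|e^{rW}e^{-tB}v|,\qquad z=(r,t).
\]
With a partition of unity (and averaging at the cone points) we choose a smooth family $\langle\cdot,\cdot\rangle_z$, $z\in\h$, of inner products on $V$ which satisfies $|\chi(g)v|_{gz}=|v|_z$ for $g\in\Gamma$ and is given by this formula on the ends. Define the endomorphism-valued one-form $\Theta$ by $\nabla\langle v,v'\rangle_z=\langle v,\Theta v'\rangle_z$ for $v,v'\in V$.

\begin{lemma}\label{lem:norm}
On $X$ and on each $X_E$, the form $\Theta$ is bounded. Hence there is $c\ge0$ with $|v|_z\le e^{c\dist(z,z')}|v|_{z'}$ for all $z,z'\in\h$ and $v\in V$.
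\end{lemma}

\begin{proof}
Since $Y$ is compact, it suffices to consider $X_E$. After conjugation by $e^{rW}e^{-tB}$, the values of $\Theta$ on the unit vectors $\partial_r$ and $w^{-1}\partial_t$ are $2W$ and $-(B_r+B_r^*)$, where $B_r=w^{-1}e^{rW}Be^{-rW}$. For a funnel, $B_r=B/\cosh r$ is bounded. For a cusp, $B_r=e^r\beta_0+N$ on each block, and $\beta_0\in i\R$ gives $B_r+B_r^*=N+N^*$. The second claim follows by integrating $\nabla\log|v|_z$.
\end{proof}

Taking $z$ on the axis of a hyperbolic $g\in\Gamma$, we see that the eigenvalues of $\chi(g)$ have modulus at most $e^{c\ell(g)}$. Comparison with the untwisted product shows that $Z$ is holomorphic and zero-free for $\Rea s>c+1$.

We define the spaces $L^2$ and $H^1$ of sections using these norms and the componentwise gradient. By completeness, $C_c^\infty$ is dense in $H^1$. The sesquilinear form of $\Delta+s(s-1)$ is
\[
 a_s(u,v)=\int\big(\langle\nabla u,\nabla v+\Theta v\rangle_z+s(s-1)\langle u,v\rangle_z\big)\,dz.
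\]
We fix $\sigma>c+1$ such that $a_s$ is coercive on $H^1$, over $X$ and over all $X_E$, for real $s\ge\sigma$. Such $s$ will be called \emph{large}.

For $\Rea s>c+1$, the radial kernel $e^{c\dist}(|k_s|+|\nabla k_s|)$ is integrable on $\h$. By Lemma~\ref{lem:norm} and Schur's test, \eqref{res} defines a holomorphic family $R(s)\colon L^2\to H^1$ on this half-plane. For large $s$, coercivity shows that $R(s)f$ is the only solution in $H^1$ of $(\Delta+s(s-1))u=f$. The same holds for the resolvents $R_E(s)$ of the cylinders.

\subsection{Dirichlet-to-Neumann maps}
For a channel $\alpha$ put $b=\beta+N$ and define
\begin{align}
 F_\alpha(s,r)&\coloneqq(\cosh r)^{-s}\,\mathbf F\big(\tfrac{s+b}2,\tfrac{s-b}2;s+\tfrac12;\cosh^{-2}r\big)&&\text{(funnel)},\label{Ff}\\
 F_\alpha(s,r)&\coloneqq\sum_{k\ge0}\frac{(-N^2/4)^k\,e^{(1-s+2k)r}}{k!\,\Gam(k+\frac32-s)}&&\text{(cusp)}.\label{Fc}
\end{align}
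Functions of $b$ are defined by their Taylor expansion at $\beta$. Thus $F_\alpha$ is a polynomial in $N$ and entire in $s$. Comparing coefficients of the powers of $\cosh r$, respectively $e^r$, shows $(\Delta_\alpha+s(s-1))F_\alpha=0$. For a funnel, the connection formula for $\mathbf F$ at $1$ gives
\begin{equation}\label{F0}
 F_\alpha(s,0)=\frac{\sqrt\pi}{\Gam(\frac{s+1+b}2)\Gam(\frac{s+1-b}2)},\qquad
 \partial_rF_\alpha(s,0)=\frac{-2\sqrt\pi}{\Gam(\frac{s+b}2)\Gam(\frac{s-b}2)}.
\end{equation}
We increase $\sigma$ so that, for large $s$, all $F_\alpha(s,0)$ are invertible and all $F_\alpha(s,\cdot)v$ define $H^1$-sections on the ends. Let
\[
 K_\alpha(s,r)\coloneqq F_\alpha(s,r)F_\alpha(s,0)^{-1},\qquad\Lambda_\alpha(s)\coloneqq-\partial_rK_\alpha(s,0).
\]
For $p\in\R$ let $\mc B^p$ be the Hilbert space of families $(v_\alpha)$, indexed by the channels, with $v_\alpha\in V_\alpha$ and $\sum\langle\beta_\alpha\rangle^{2p}|v_\alpha|^2<\infty$.

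\begin{lemma}\label{lem:dtn}
The family $\Lambda\coloneqq\bigoplus_\alpha\Lambda_\alpha\colon\mc B^{1/2}\to\mc B^{-1/2}$ is meromorphic on $\C$. Its poles have bounded degree and lie in a finite union $\mc S$ of translates of lattices. Moreover, there are $C_0,C_1>0$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item If $|\beta_\alpha|\ge C_0\langle s\rangle$, then $\|\Lambda_\alpha(s)\|\ll|\beta_\alpha|$ and $\|\Lambda_\alpha(s)-\Lambda_\alpha(\sigma)\|\ll\langle s\rangle^2/|\beta_\alpha|$.
\item If $L\geq2$, $|s|+|\beta_\alpha|\ll L$ and $\dist(s,\mc S)\gg1/L$, then $\|\Lambda_\alpha(s)\|\ll L^{C_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the finitely many cusp channels, $\Lambda_\alpha$ is rational in $s$, and we include its poles in $\mc S$. For a funnel channel, \eqref{F0} gives
\begin{equation}\label{dtnf}
 \Lambda_\alpha(s)=2\,\omega\big(\tfrac{s+b}2\big)\,\omega\big(\tfrac{s-b}2\big),\qquad\omega(x)\coloneqq\frac{\Gam(x+\frac12)}{\Gam(x)}.
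\end{equation}
The poles lie in $\pm\beta-1-2\N_0$ and have order at most $\dim V+1$. We include all sets $\pm\beta-1+2\Z$ in $\mc S$. Since a pole $s$ satisfies $\Ima\beta=\pm\Ima s$, it belongs to boundedly many channels.

By Cauchy's estimates it suffices to bound \eqref{dtnf} for scalars $b$ near $\beta$. Stirling's formula gives $\omega(x)=\sqrt x\,(1-\frac1{8x}+O(|x|^{-2}))$ for $|\arg x|\le\frac{3\pi}4$, $|x|\geq1$. For $|b-\beta|\le1$ and $|\beta|\ge C_0\langle s\rangle$, the expression \eqref{dtnf} therefore equals
\[
 \sqrt b\,\sqrt{-b}\,\big(1+O(\langle s\rangle^2|b|^{-2})\big).
\]
This proves (i) and the meromorphy of $\Lambda$. Stirling's formula and $\omega(x)=\tan(\pi x)\,\omega(\frac12-x)$ also show $|\omega(x)|\ll\langle x\rangle^{1/2}(1+\delta^{-1})$ on $\C$, where $\delta$ is the distance from $x$ to $-\frac12-\N_0$. Letting $b$ vary in a disc about $\beta$ whose radius is a small multiple of $1/L$, we obtain (ii).
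\end{proof}

\subsection{Reduction to a Fredholm family}
Let $L^2_\ext\subseteq L^2$ consist of the sections that are supported in the ends and involve only channels. Let $L^2_\inn$ be its orthogonal complement, and write $u=u^\inn+u^\ext$ accordingly. Let $H^1_\ext$ consist of the elements of $L^2_\ext$ that are of class $H^1$ on the ends. Let $\mc H$ consist of the elements of $L^2_\inn$ that are of class $H^1$ on $Y$ and on each cusp, and whose two boundary values on each bounding horocycle agree in all modes that are not channels. With the piecewise $H^1$-norm, $\mc H$ is a Hilbert space.

Let $\iota\colon\mc H\to L^2$ be the inclusion. Let $\gamma\colon\mc H\to\mc B^{1/2}$ map $u$ to the channel coefficients of the boundary value of $u|_Y$. By the trace theorem, $\gamma$ is bounded and surjective. Hence its adjoint $\gamma^*\colon\mc B^{-1/2}\to\mc H$ with respect to the $\mc B^0$-pairing is injective. A section $u$ lies in $H^1$ if and only if $u^\inn\in\mc H$, $u^\ext\in H^1_\ext$ and $\gamma u^\inn=(u^\ext_\alpha(0))_\alpha$. Since $\nabla$ and $\Theta$ preserve modes,
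\[
 a_s(u,v)=a_s(u^\inn,v^\inn)+a_s(u^\ext,v^\ext),
\]
with gradients taken piecewise on the right.

\begin{lemma}\label{lem:weyl}
We have $\mu_j(\iota)\ll j^{-1/2}$.
\end{lemma}

\begin{proof}
We need to show that the form $\|\cdot\|^2_{\mc H}$ has $O(L^2)$ min-max values below $L^2$. We may drop the matching conditions. On $Y$ the bound is Weyl's. In a cusp mode with $\beta\ne0$, put $f=e^{-r/2}e^{rW}u_\alpha$. The squared $L^2$-norm becomes $\int_0^\infty|f|^2dr$, and the form is uniformly comparable to
\[
 \int_0^\infty\big(|f'|^2+(1+|\beta|^2e^{2r})|f|^2\big)\,dr.
\]
This form has no eigenvalue below $L^2$ if $|\beta|\geq L$. Otherwise it has $O(1+L\log(L/|\beta|))$ of them, by Neumann bracketing at $r=\log(L/|\beta|)$. The sum over the modes is $O(L^2)$.
\end{proof}

Let $J\coloneqq\iota^*\iota$, and let $A_0$ be the bounded operator on $\mc H$ that represents $a_0$. We define
\[
 A(s)\coloneqq A_0+s(s-1)J+\gamma^*\Lambda(s)\gamma\colon\mc H\to\mc H.
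\]

Let $s$ be large, $f\in L^2_\ext$ and $v\in\mc B^{1/2}$. By the Lax--Milgram lemma there is a unique $u\in H^1_\ext$ with boundary value $v$ that solves $(\Delta+s(s-1))u=f$ in the ends. We write $u=R_0(s)f+K(s)v$. Both operators act channel by channel, and $K(s)$ acts by $K_\alpha(s,\cdot)$. As $K_\alpha$ commutes with $N$, Green's formula gives
\begin{equation}\label{Kflat}
 \partial_r(R_0(s)f)_\alpha(0)=\int_0^\infty K_\alpha(s,r)f_\alpha(r)w(r)\,dr\eqqcolon(K^\flat(s)f)_\alpha.
\end{equation}
We extend $R_0$ and $K^\flat$ by zero to $L^2_\inn$.

\begin{prop}\label{prop:krein}
For large $s$, the operator $A(s)$ is invertible and
\begin{equation}\label{krein}
 R(s)=R_0(s)+\big(\iota+K(s)\gamma\big)A(s)^{-1}\big(\iota^*+\gamma^*K^\flat(s)\big).
\end{equation}
The operators $K(s)\gamma\colon\mc H\to L^2$ and $\gamma^*K^\flat(s)\colon L^2\to\mc H$ have singular values $O_s(1/j)$, and $\Lambda'(s)=(2s-1)K^\flat(s)K(s)$.
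\end{prop}

\begin{proof}
For $u\in\mc H$, the section $\tilde u=u+K\gamma u$ lies in $H^1$, and integration by parts in the channels gives $(A(s)u,u)_{\mc H}=a_s(\tilde u,\tilde u)$. So $A(s)$ is coercive. If $u=R(s)f$, then $u^\ext=R_0f+K\gamma u^\inn$. For $v\in H^1$, integration by parts gives
\[
 a_s(u^\ext,v^\ext)=(f^\ext,v^\ext)_{L^2}+(\Lambda\gamma u^\inn-K^\flat f,\gamma v^\inn)_{\mc B^0}.
\]
Thus $a_s(u,v)=(f,v)_{L^2}$ turns into $A(s)u^\inn=\iota^*f+\gamma^*K^\flat f$, which is \eqref{krein}.

By elliptic regularity at $r=0$ and \eqref{Kflat}, $K^\flat\colon L^2\to\mc B^{1/2}$ is bounded. For the funnel channels this means $\int_0^\infty\|K_\alpha\|^2w\,dr\ll_s\langle\beta_\alpha\rangle^{-1}$. Therefore the blocks of $K\colon\mc B^{1/2}\to L^2$ and of $K^\flat\colon L^2\to\mc B^{-1/2}$ have norm $O_s(\langle\beta_\alpha\rangle^{-1})$. As they have rank at most $\dim V$, the bound on the singular values follows. For the last claim, apply $-\partial_r|_{r=0}$ to
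\[
 K(s)-K(s')=-\big(s(s-1)-s'(s'-1)\big)R_0(s)K(s'),
\]
divide by $s-s'$ and let $s'\to s$.
\end{proof}

We now write $A(\sigma)^{-1}A(s)=1+T(s)+S(s)$ with
\begin{align*}
 T(s)&\coloneqq\big(s(s-1)-\sigma(\sigma-1)\big)A(\sigma)^{-1}J,\\
 S(s)&\coloneqq A(\sigma)^{-1}\gamma^*\big(\Lambda(s)-\Lambda(\sigma)\big)\gamma.
\end{align*}
By Lemma~\ref{lem:weyl}, $\mu_j(T(s))\ll\langle s\rangle^2/j$. By Lemma~\ref{lem:dtn}, a channel with $|\beta|\ge C_0\langle s\rangle$ contributes $O(\langle s\rangle^2|\beta|^{-2})$ to $\|S(s)\|_1$. So $S$ is meromorphic with values in the trace class, and its poles have finite degree. Hence the Gohberg--Sigal theorem applies to $A$, and $A^{-1}$ is meromorphic on $\C$.

\subsection{Continuation and multiplicities}
The next lemma uses the method by which transfer operators are continued in \cite{FP}.

\begin{lemma}\label{lem:cyl}
Each $R_E(s)\colon L^2_c\to H^1_\loc$ extends meromorphically to $\C$.
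\end{lemma}

\begin{proof}
The kernel of $R_E(s)$ is $\sum_{j\in\Z}k_s(z,g_E^jz')\chi(g_E)^j$, where
\begin{equation}\label{green}
 k_s=\frac{\Gam(s)}{2\sqrt\pi}\,(2x)^{-s}\,\mathbf F\big(\tfrac s2,\tfrac{s+1}2;s+\tfrac12;x^{-2}\big),\qquad x=\cosh\dist.
\end{equation}
Each single term continues because the resolvent of $\h$ does \cite[Chapter~4]{Bor}. For $j\in\N$ put $(\delta_j,a)=(e^{-j\ell_E},1)$ for a funnel and $(\delta_j,a)=(1/j,2)$ for a cusp. In both cases $\|\chi(g_E)^{\pm j}\|\ll\delta_j^{-C}$ for some $C$. Further, $\delta_j^a\cosh\dist(z,g_E^{\pm j}z')$ is a polynomial in $\delta_j$ with smooth coefficients and positive constant term. For $z,z'$ in a compact set and $j\ge j_0$, \eqref{green} thus yields
\[
 k_s(z,g_E^{\pm j}z')=\Gam(s)\,\delta_j^{as}\,h_\pm(s,z,z',\delta_j),
\]
with $h_\pm$ entire in $s$ and smooth in the other variables up to $\delta=0$. We expand $h_\pm$ at $\delta=0$ with remainder $O(\delta^M)$. The remainders and their derivatives in $z,z'$ are summable for $a\Rea s+M>C+1$. The Taylor terms lead to the series $\sum_{j\ge j_0}\chi(g_E)^{\pm j}\delta_j^{as+i}$, $0\le i<M$. For a funnel these are geometric series. For a cusp they are finite combinations of series $\sum_{j\geq j_0}\mu^jj^{i'-2s}$ with $|\mu|=1$ and $i'\in\Z$, which continue by the theory of the Lerch zeta function. Since $M$ is arbitrary, the lemma follows. The possible poles and the bounds on their orders do not depend on the compact set.
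\end{proof}

\begin{prop}\label{prop:mult}
The family $R(s)\colon L^2_c\to H^1_\loc$ extends meromorphically to $\C$, and $m(\rho)=\deg_\rho A^{-1}<\infty$ for all $\rho\in\C$.
\end{prop}

\begin{proof}
For an end $E$, let $\phi$ be a smooth function of $r$ that equals $1$ near $E$ and is supported in $r>-\eps$. Then $[\Delta,\phi]$ is a first order operator supported in the interior of $Y$. For large $s$, uniqueness of $H^1$-solutions gives
\begin{align*}
 \phi Rf&=R_E\big(\phi f+[\Delta,\phi]Rf\big)&&\text{if $f$ is supported in $Y$},\\
 Rf&=\phi R_Ef-R[\Delta,\phi]R_Ef&&\text{if $f$ is supported in $E$}.
\end{align*}
If $f$ is supported in $Y$, then $(Rf)|_Y=(A^{-1}\iota^*f)|_Y$ by \eqref{krein}, and this is meromorphic with values in $H^1(Y)$. By Lemma~\ref{lem:cyl}, the first identity continues $Rf$ on the ends. The second identity then covers all $f\in L^2_c$.

By \eqref{krein}, $(Rf)^\inn=\iota A^{-1}\iota^*f$ for compactly supported $f\in L^2_\inn$. Since $\iota$ is injective, the corresponding $\iota^*f$ are dense in $\mc H$. Hence
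\[
 \deg_\rho(1_YR\,1_Y)\le\deg_\rho A^{-1}\le\deg_\rho R.
\]
On $C_c^\infty$ we have $(\Delta+s(s-1))R(s)=R(s)(\Delta+s(s-1))=1$. So the singular Laurent coefficients $R_j$ at $\rho$ are annihilated on either side by a power of $\Delta+\rho(\rho-1)$. Their kernels on $\h\times\h$ are then annihilated by a power of the elliptic operator $\Delta_z+\Delta_{z'}+2\rho(\rho-1)$, and are therefore real analytic. Restricting either variable of an analytic kernel to a non-empty open set does not change its rank. Applied to $(R_{i+j-1})$, this shows that the outer terms of the above inequality agree.
\end{proof}

\begin{remark}\label{rem:rank}
If $\rho\ne\frac12$, then $s(s-1)$ is a local coordinate at $\rho$. Multiplication of the principal part of $R$ by $s-\rho$ then amounts to applying, on either side, a polynomial $p(\Delta)$. Thus $R_{i+j-1}=p(\Delta)^{i-1}R_1p(\Delta)^{j-1}$, and $m(\rho)$ is the rank of the residue $R_1$.
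\end{remark}

\section{Meromorphic continuation of twisted Selberg zeta functions}\label{sec:zeta}

Since $T(s)$ is Hilbert--Schmidt and $S(s)$ is of trace class, the Fredholm determinant
\[
 D(s)\coloneqq\det\big((1+T(s)+S(s))\,e^{-T(s)}\big)
\]
is a meromorphic function on $\C$ with $D(\sigma)=1$. As $T$ commutes with $T'$, we have
\begin{equation}\label{logD}
 D'/D=\Tr\big(A^{-1}A'-T'\big).
\end{equation}
Together with \eqref{GS} and Proposition~\ref{prop:mult}, this gives
\begin{equation}\label{ordD}
 \ord_\rho D=m(\rho)-\deg_\rho\Lambda\qquad(\rho\in\C).
\end{equation}
We will relate $Z$ to $D$ and then bound the growth of $D$.

\subsection{The twisted Selberg zeta function as a regularized determinant}
For a funnel $E$ let
\[
 Z_E(s)\coloneqq\prod_{\pm}\prod_{k=0}^\infty\det\big(1-\chi(g_E)^{\pm1}e^{-(s+2k+1)\ell_E}\big),
\]
an entire function of order at most $2$. By \eqref{tau}, the function
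\[
 \Psi(s)\coloneqq\kappa(2s-1)\psi(s)+\sum_{l=0}^\infty\frac{\eta_l}{s+l}
\]
satisfies $\Psi''(s)=2\sum_l\tau_l(s+l)^{-3}$. Hence $\Psi=G'/G$, where $G$ is the product of $\prod_l\mc E(s,-l)^{\tau_l}$ and the exponential of a polynomial of degree at most $2$. In particular, $G$ is meromorphic of order at most $2$. Finally, let $b_\chi\coloneqq\prod|1-\mu|$, where $\mu$ runs with algebraic multiplicity through the eigenvalues $\mu\ne1$ of $\chi(g_E)$ for all cusps $E$.

\begin{thm}\label{thm:det}
With $c_1\coloneqq\log b_\chi-\frac14\dim V\sum_{E\text{ \rm funnel}}\ell_E$ and suitable $c_0,c_2\in\C$,
\[
 Z(s)=e^{c_0+c_1s+c_2s(s-1)}\,G(s)\,\Gam\big(s-\tfrac12\big)^n\,D(s)\prod_{E\text{ \rm funnel}}Z_E(s).
\]
\end{thm}

\begin{proof}
It suffices to compare logarithmic derivatives for large $s$. Put $Q(s)\coloneqq R(s)-R_0(s)$. We evaluate the trace of $Q(s)-Q(\sigma)$ in two ways, and write $\equiv$ for equality up to a constant multiple of $2s-1$.

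\emph{Operator side.} Expand \eqref{krein} into four terms. By Lemma~\ref{lem:weyl} and Proposition~\ref{prop:krein}, the two mixed terms have singular values $O_s(j^{-3/2})$. They are off-diagonal with respect to $L^2_\inn\oplus L^2_\ext$, so their traces vanish. The term $K\gamma A^{-1}\gamma^*K^\flat$ is a product of two Hilbert--Schmidt operators, and its trace is $(2s-1)^{-1}\Tr(A^{-1}\gamma^*\Lambda'\gamma)$. Since $\mu_j(A(s)^{-1}-A(\sigma)^{-1})\ll_s1/j$, the operator $\iota(A(s)^{-1}-A(\sigma)^{-1})\iota^*$ is of trace class, with the same trace as $(A(s)^{-1}-A(\sigma)^{-1})J$. Thus $Q(s)-Q(\sigma)$ is of trace class, and \eqref{logD} shows
\begin{equation}\label{opside}
 (2s-1)\Tr\big(Q(s)-Q(\sigma)\big)\equiv\frac{D'}{D}(s).
\end{equation}

\emph{Geometric side.} The kernel of $R(s)$ is $\sum_{g\in\Gamma}k_s(z,gz')\chi(g)$. On a funnel $E$, with $(r,t)^*=(-r,t)$, the kernel of $R_0(s)$ is
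\begin{equation}\label{images}
 \sum_{j\in\Z}\big(k_s(z,g_E^jz')-k_s(z,g_E^jz'^*)\big)\chi(g_E)^j.
\end{equation}
In a cusp channel, its kernel with respect to $w\,dr$ is $I_\alpha(\min\{r,r'\})K_\alpha(s,\max\{r,r'\})$, where $I_\alpha$ is the matrix solution of the channel equation with $I_\alpha(0)=0$, $I_\alpha'(0)=1$. Since $k_s-k_\sigma$ is continuous, so is the kernel of $Q(s)-Q(\sigma)$. Its trace is therefore the limit as $L\to\infty$ of the integral of the pointwise trace over the diagonal of $X^L$, the union of $Y$ and the parts $r\le L$ of the ends \cite{Bri}. We list the contributions at the parameter $s$, multiplied by $2s-1$. The corresponding ones at $\sigma$ add up to a term $\equiv0$. The required integrals are collected in Appendix~\ref{app}.

(a) On the funnels, the term $g=1$ cancels against the first summand with $j=0$ in \eqref{images}. On $X_0$, after subtraction of the term at $\sigma$, it contributes $-\kappa(2s-1)(\psi(s)-\psi(\sigma))$ by \eqref{Aid}.

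(b) The elliptic classes are represented by the elements $g\neq1$ of the groups $\Gamma_x$, with centralizers $\Gamma_x$. By unfolding and \eqref{Aell}, they contribute $-\sum_l\eta_l/(s+l)$.

(c) By unfolding and \eqref{Ahyp}, the hyperbolic classes contribute
\[
 \sum_{[g]\text{ primitive}}\ \sum_{j=1}^\infty\tr\chi(g^j)\,\frac{\ell(g)e^{-sj\ell(g)}}{1-e^{-j\ell(g)}}=\frac{Z'}{Z}(s).
\]
The convergence is absolute because $|\tr\chi(g^j)|\le e^{cj\ell(g)}\dim V$.

(d) By \eqref{Ahyp}, the remaining terms of \eqref{images}, which enter with a minus sign, contribute
\[
 \frac{\ell_E\dim V}4-\sum_{j\ne0}\tr\chi(g_E^j)\,\frac{\ell_E\,e^{-(s+1)|j|\ell_E}}{1-e^{-2|j|\ell_E}}=\frac{\ell_E\dim V}4-\frac{Z_E'}{Z_E}(s).
\]

(e) The parabolic classes are represented by $g_E^j$ with $E$ a cusp and $j\ne0$. We have $\tr\chi(g_E^j)=\sum_\mu\mu^j$, where $\mu$ runs through the eigenvalues. Unfolding leads to an integral over the preimage of $X^L$ in $X_E$. With $y=\Ima z$, this preimage is the union of $\{2\le y\le2e^L\}$ and a set that exhausts $\{y<2\}$ as $L\to\infty$. On $\{y<2\}$, the function $\sum_{j\ne0}k_s(z,z+j)$ is integrable. By dominated convergence and \eqref{Apar}, up to $o(1)$, each $\mu\ne1$ contributes $-\log|1-\mu|$, and the $n$ eigenvalues $\mu=1$ together contribute
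\[
 n\Big(L+\frac1{2s-1}-\psi\big(s+\tfrac12\big)\Big).
\]

(f) In a cusp channel, the kernel of $R_0(s)$ is a polynomial in $N$. Only its constant term has non-zero trace. That term is the scalar Dirichlet Green function, whose diagonal value times $w(r)$ is $(1-e^{-(2s-1)r})/(2s-1)$. Hence the cusp channels contribute $-n(L-\frac1{2s-1})+o(1)$.

Adding (a)--(f) and using $\psi(s+\frac12)-\frac2{2s-1}=\psi(s-\frac12)$, we obtain from \eqref{opside} that
\[
 \frac{D'}D(s)\equiv\frac{Z'}Z(s)-\Psi(s)-\sum_{E\text{ funnel}}\frac{Z_E'}{Z_E}(s)-n\,\psi\big(s-\tfrac12\big)-c_1.
\]
Integration finishes the proof.
\end{proof}

\subsection{Growth of the determinant}

\begin{prop}\label{prop:growth}
The function $D$ has order at most $2$. Counted with multiplicity, it has $O(L^2)$ zeros and poles of modulus at most $L$, for $L\geq1$.
\end{prop}

\begin{proof}
The bound on the poles follows from \eqref{ordD} and Lemma~\ref{lem:dtn}. An annulus of radius $L$ and bounded width contains $O(L)$ points of $\mc S$. So every interval of length one in $[2,\infty)$ contains an $L$ for which the circle $|s-\sigma|=L$ has distance $\gg1/L$ from $\mc S$. Let $s$ lie on such a circle.

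Let $P$ be the orthogonal projection onto the span of the first $\lceil L^2\rceil$ eigenvectors of $J$, and put $T_1=TP$, $T_2=T(1-P)$. Then
\[
 \|T_2\|\ll1,\qquad\|T_2\|_2^2\ll L^2,\qquad\mu_j(T_1)\ll L^2/j,\qquad\|T_1\|_1\ll L^2\log L.
\]
Write $S=S_1+S_2$, where $S_1$ comprises the channels with $|\beta|<C_0(1+\sigma+L)$. By Lemma~\ref{lem:dtn}, $S_1$ has rank $O(L)$ and norm $O(L^{C_1})$, and $\|S_2\|_1\ll L$. We have
\[
 D(s)\,e^{\Tr T_1(s)}=\det\big((1+T+S)e^{-T_2}\big)=\det(1+U_1+U_2+U_3+U_4)
\]
with
\[
 U_1=(1+T_2)e^{-T_2}-1,\quad U_2=T_1e^{-T_2},\quad U_3=S_1e^{-T_2},\quad U_4=S_2e^{-T_2}.
\]
(The first equality is clear if $T_2$ is of trace class, and it extends by continuity in the Hilbert--Schmidt norm.) We apply the inequality $|\det(1+\sum_iU_i)|\le\prod_{i,j}(1+\mu_j(U_i))$, see \cite{SS}. As $\|U_1\|_1\ll\|T_2\|_2^2$, it gives
\[
 \log|D(s)|+\Rea\Tr T_1(s)\le C\Big(L^2+\sum_{j\le\lceil L^2\rceil}\log\Big(1+\frac{CL^2}j\Big)+L\log L+L\Big)\ll L^2.
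\]
In particular $\log^+|D(s)|\ll L^2\log L$ on the circle. Thus the Nevanlinna characteristic of $D$ is $O(L^2\log L)$, and the order is at most $2$. Moreover, $\Tr T_1(s)$ is a polynomial in $s$ that vanishes at $\sigma$, so its mean over the circle is zero. The mean of $\log|D|$ is therefore at most $O(L^2)$. Jensen's formula now bounds the number of zeros in $|s-\sigma|\le L/2$ by $O(L^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
By Proposition~\ref{prop:growth}, each factor on the right in Theorem~\ref{thm:det} is meromorphic on $\C$ of order at most $2$. \qed

\section{The divisor}\label{sec:div}

In view of Theorem~\ref{thm:det} and \eqref{ordD}, it remains to compute the degrees of $\Lambda$.

\subsection{Degrees of the Dirichlet-to-Neumann maps}

\begin{lemma}\label{lem:deg}
Let $\alpha$ be a channel, $d=\dim V_\alpha$, and $\rho\in\C$.
\begin{enumerate}[{\rm (i)}]
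\item For a cusp channel, $\deg_\rho\Lambda_\alpha=\max\{d-2j,0\}$ if $\rho=\frac12+j$ with $j\in\N$, and $\deg_\rho\Lambda_\alpha=0$ otherwise.
\item For a funnel channel, $\ord_\rho\det F_\alpha(\cdot,0)-\deg_\rho\Lambda_\alpha$ equals $1$ if $\rho=\frac12-k$ with $k\in\N$, $\beta\in\frac12+\Z$ and $|\beta|<k$. Otherwise it equals $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\zeta=s-\rho$ and consider the local ring $\mc R=\C\{\zeta\}[N]/(N^d)$, whose maximal ideal is $(\zeta,N)$. The germs at $\rho$ of holomorphic $V_\alpha$-valued functions form a free $\mc R$-module of rank one. Let $f=F_\alpha(\cdot,0)$ and $f_1=\partial_rF_\alpha(\cdot,0)$, regarded as elements of $\mc R$. Since $\det f\not\equiv0$, the element $f$ is not a zero divisor. The space of principal parts for $\Lambda_\alpha=-f_1f^{-1}$ is $(f_1f^{-1}\mc R+\mc R)/\mc R\cong(f,f_1)/(f)$. As $\dim\mc R/(f)=\ord_\rho\det f$, we get
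\begin{equation}\label{length}
 \deg_\rho\Lambda_\alpha=\ord_\rho\det f-\dim\mc R/(f,f_1).
\end{equation}

(i) Here $\det f=\Gam(\frac32-s)^{-d}$. This vanishes only at $\rho=\frac12+j$ with $j\in\N$, and there to order $d$. At such a point, $1/\Gam(k+\frac32-s)$ has a simple zero if $k<j$ and is non-zero if $k\ge j$. Splitting \eqref{Fc} accordingly gives
\[
 F_\alpha=\zeta\,h_1(r)+N^{2j}h_2(r),
\]
where $h_1$ and $h_2$ take values in $\mc R$ and, modulo $(\zeta,N)$, are non-zero multiples of $e^{(1-\rho)r}$ and $e^{(1-\rho+2j)r}$. Their Wronskian is therefore a unit. Hence $(f,f_1)=(\zeta,N^{2j})$, an ideal of codimension $\min\{d,2j\}$. Now apply \eqref{length}.

(ii) By \eqref{F0}, up to a unit, $f$ is the product of those factors $\zeta\pm N$ for which $\rho\pm\beta\in-1-2\N_0$. Likewise, $f_1$ is the product of those for which $\rho\pm\beta\in-2\N_0$. So $(f,f_1)=\mc R$ unless $\rho+\beta$ and $\rho-\beta$ are non-positive integers of opposite parity, which is the condition in the statement. In that case $(f,f_1)=(\zeta+N,\zeta-N)$ is the maximal ideal and has codimension $1$.
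\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
Let $E$ be a funnel. The divisor of $Z_E$ is the sum of the points $\pm\beta_\alpha-1-2k$, each with multiplicity $\dim V_\alpha$, over both signs, all $k\in\N_0$ and all channels $\alpha$ of $E$. By \eqref{F0} this means $\ord_\rho Z_E=\sum_\alpha\ord_\rho\det F_\alpha(\cdot,0)$. The number of channels of $E$ with a given $\beta$ is $\dim\ker(\chi(g_E)-e^{\beta\ell_E})$. Hence Theorem~\ref{thm:det}, \eqref{ordD} and Lemma~\ref{lem:deg} give
\begin{equation}\label{divisor}
 \ord_\rho Z-m(\rho)=
 \begin{cases}
 \tau_l&\text{if $\rho=-l$, $l\in\N_0$},\\
 \varphi_k-n&\text{if $\rho=\frac12-k$, $k\in\N$},\\
 -\sum_{d\in\jc}\max\{d-2j,0\}&\text{if $\rho=\frac12+j$, $j\in\N_0$},\\
 0&\text{otherwise.}
 \end{cases}
\end{equation}
By \eqref{ordD}, Lemma~\ref{lem:dtn} and Proposition~\ref{prop:growth},
\begin{equation}\label{upper}
 \sum_{|\rho|\le L}m(\rho)\ll L^2\qquad(L\ge1).
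\end{equation}
Also $\tau_l\ll l+1$ and $\varphi_k\ll1$. So the products in Theorem~\ref{thmC} converge and define a meromorphic function of order at most $2$. By \eqref{divisor} it has the same divisor as $Z$. Theorem~\ref{thmA} and Hadamard's theorem complete the proof. \qed

\subsection{Proof of Theorem~\ref{thmB}}
After Proposition~\ref{prop:mult} and \eqref{upper}, only the lower bound is left. We argue as in Lindel\"of's theorem on entire functions of integral order. We know that $Z=e^{\tilde q}\prod_\rho\mc E(\cdot,\rho)^{\ord_\rho Z}$ with $\deg\tilde q\le2$, that $\sum_{|\rho|\le L}|\ord_\rho Z|\ll L^2$, and that the divisor lies in $\Rea\rho\le c+1$.

Let $s\ge2(c+1)$ be real. For $\rho\neq0$ in the divisor we have $1\le|1-s/\rho|\le1+s/|\rho|$. Therefore $\log|\mc E(s,\rho)|$ equals $\frac12s^2\Rea\rho^{-2}+O(s/|\rho|)$ if $|\rho|\le2s$, and it is $O(s^3/|\rho|^3)$ if $|\rho|>2s$. The error terms add up to $O(s^2)$. Since $Z(s)\to1$ as $s\to\infty$, it follows that
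\[
 \Rea\sum_{0<|\rho|\le L}\frac{\ord_\rho Z}{\rho^2}=O(1).
\]
Inserting \eqref{divisor} and \eqref{tau}, we find
\[
 \Rea\sum_{0<|\rho|\le L}\frac{m(\rho)}{\rho^2}=-2\kappa\log L+O(1)\qquad(L\ge1).
\]
As $\kappa>0$, there is $M>1$ such that $\sum_{L/M<|\rho|\le L}m(\rho)|\rho|^{-2}\ge1$ for all $L\ge M$. Thus $\sum_{|\rho|\le L}m(\rho)\ge L^2/M^2$. \qed

\subsection{Examples}\label{sec:ex}

\begin{example}
Let $X$ be a sphere with three funnels. Then $\Gamma$ is freely generated by two of the elements $g_E$, so there is a character with $\chi(g_E)=e^{\ell_E/2}$ for one funnel. It has $\varphi_k\ge1$ for all $k$. At every negative half-integer, the order of $Z$ thus exceeds the resonance multiplicity.
\end{example}

\begin{example}
For $\Gamma=\PSL_2(\Z)$ and $\chi=\Sym^2$ we have $\jc=\{3\}$ and $Z(s)=Z_{\Gamma,\mathbf1}(s-1)Z_{\Gamma,\mathbf1}(s)Z_{\Gamma,\mathbf1}(s+1)$. The classical simple pole of $Z_{\Gamma,\mathbf1}$ at $\frac12$ produces a pole of $Z$ at $\frac32$. In Theorem~\ref{thmC} it comes from the shifted factor $\Gam(s-\frac32)$.
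\end{example}

\begin{example}
Let $\Gamma$ be cocompact of genus zero and $\chi$ trivial of dimension one. Then $\tau_0=-2$ and $m(0)=1$, so $Z$ has a pole at $0$. For a group without parabolic elements that admits a strict transfer operator approach, $Z$ is entire by \cite[Theorem~4.2(iv)]{FP}. Hence the hypothesis of \cite[Theorem~D]{FP} fails for these groups.
\end{example}

\section{The functional equation for cofinite groups}\label{sec:fe}

In this section $\Gamma$ is cofinite, so that all spaces $\mc B^p$ equal $\mc B=\bigoplus_\alpha V_\alpha\cong\C^n$. Put
\[
 U(s,r)\coloneqq2^{1-s}\,\Gam\big(\tfrac32-s\big)\bigoplus_\alpha F_\alpha(s,r).
\]
On blocks with $N=0$ this is $y^{1-s}$. Thus the sections $u$ in the next theorem play the role of Eisenstein series, and $\Phi$ is the scattering matrix. For twists that are unitary at the cusps, Eisenstein series were continued by Deitmar and Monheim \cite{DM}.

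\begin{thm}
For $s$ outside a discrete set and $v\in\mc B$, there is a unique section $u$ with $(\Delta+s(s-1))u=0$ and $u^\inn\in\mc H$ whose channel coefficients have the form $U(1-s,r)v+U(s,r)v'$ with some $v'\in\mc B$. The map $\Phi(s)\colon v\mapsto v'$ is meromorphic in $s\in\C$. The function
\[
 \Xi(s)\coloneqq\frac{Z(s)}{(2^nb_\chi)^s\,G(s)\,\Gam(s-\frac12)^n}
\]
satisfies $\Xi(1-s)=(-1)^n\det\Phi(s)\,\Xi(s)$, where $\det\Phi=1$ if $n=0$.
\end{thm}

\begin{proof}
Write $U_s=U(s,0)$ and $\Sigma=\Lambda(1-s)-\Lambda(s)$. As in the proof of Proposition~\ref{prop:krein}, a section of the stated form solves the equation if and only if
\[
 \gamma u^\inn=U_{1-s}v+U_sv'\qquad\text{and}\qquad A(s)u^\inn=-\gamma^*\Sigma\,U_{1-s}v.
\]
For $s$ outside a discrete set, this system determines $u^\inn$ and $v'$ uniquely, and
\[
 \Phi(s)=-U_s^{-1}\big(1+\gamma A(s)^{-1}\gamma^*\Sigma\big)U_{1-s}.
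\]
We have $T(1-s)=T(s)$ and $A(1-s)=A(s)+\gamma^*\Sigma\gamma$. Hence the determinant of the middle factor is $D(1-s)/D(s)$. Since $\det U_s=2^{(1-s)n}$, we obtain
\[
 \det\Phi(s)=(-1)^n\,2^{(2s-1)n}\,\frac{D(1-s)}{D(s)}.
\]
The functional equation now follows from Theorem~\ref{thm:det}.
\end{proof}

\appendix

\section{Orbital integrals of the Green function}\label{app}

The following scalar formulas, for real $s,\sigma>1$, are classical ingredients of the resolvent trace formula; see \cite{Fis} and \cite[Chapters~1 and~10]{Iwa}. We regard $k_s$ also as a function of $\cosh\dist$, as in \eqref{green}. First,
\begin{equation}\label{Aid}
 (k_s-k_\sigma)(z,z)=-\frac{\psi(s)-\psi(\sigma)}{2\pi},
\end{equation}
and for $u\in\R$,
\begin{equation}\label{Aabel}
 (2s-1)\int_\R k_s\big(\cosh u+\tfrac12v^2\big)\,dv=e^{-(s-\frac12)|u|}.
\end{equation}
If $g$ is a rotation by $2\theta$ with $0<\theta<\pi$, then
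\begin{equation}\label{Aell}
 (2s-1)\int_\h k_s(z,gz)\,dz=\sum_{l=0}^\infty\frac{\sin((2l+1)\theta)}{(s+l)\sin\theta}.
\end{equation}
If $|\mu|=1$, then, as $L\to\infty$,
\begin{multline}\label{Apar}
 (2s-1)\int_0^{2e^L}\sum_{j\ne0}\mu^jk_s(iy,iy+j)\,\frac{dy}{y^2}\\
 =o(1)+\begin{cases}-\log|1-\mu|&\text{if $\mu\ne1$},\\ L+\frac1{2s-1}-\psi(s+\frac12)&\text{if $\mu=1$}.\end{cases}
\end{multline}
Finally, in funnel coordinates,
\begin{equation}\label{Ahyp}
 (2s-1)\int_0^\infty k_s\big((r,t),(\pm r,t+u)\big)\cosh r\,dr=\frac12\,\frac{e^{-s|u|}}{1\mp e^{-|u|}},
\end{equation}
where $u\ne0$ for the upper sign. Indeed, the hyperbolic cosine of the distance between the two points is $\cosh u+(\cosh u\mp1)\sinh^2r$. The substitution $v=(e^{|u|/2}\mp e^{-|u|/2})\sinh r$ therefore reduces \eqref{Ahyp} to \eqref{Aabel}. The integral over $r\in\R$, which occurs for the hyperbolic conjugacy classes, is twice as large.

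\end{document}
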